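# Dynamical phase transitions and the excited-state critical point: The exact complex-time survival amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the infinite-size limit of the complex-time survival amplitude of the fully connected transverse-field Ising model. The results cover quenches from the polarized ground state to any field in the ordered phase, up to the first classical revival. We prove that zeros reach the time axis before that revival if and only if the quench energy lies above the excited-state quantum phase transition. A quench exactly onto the critical energy has no dynamical phase transition at any time, and its rate function decays as $128e^{-t}$. Superpositions of the two polarized states behave differently: their zeros already reach the time axis before the revival for quenches slightly below the critical energy.

## I. Introduction

Two phenomena are called dynamical phase transitions. The first is a non-analytic change of a time-averaged order parameter with the quench parameters. In the fully connected Ising model it occurs when the quench energy crosses the excited-state quantum phase transition (ESQPT) [1,2]. The second, denoted DPT here, is a singularity in time of the survival probability, produced by zeros of the survival amplitude at complex times [3].

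The relation between the two has been studied numerically and semiclassically. Žunkovič et al. [4] argued that they share a threshold, using the probability to return to the ground-state manifold [5]. Homrighausen et al. [6] found by exact diagonalization that the first cusp precedes the first minimum of the rate function above this threshold (the *regular* phase) and follows it below (the *anomalous* phase). They noted that finite-size effects obstruct the study of the threshold itself. Obuchi, Suzuki and Takahashi [7] computed rate functions from complex classical trajectories, selecting heuristically one branch continued from $t=0$ and one continued back from the revival. Related semiclassical pictures appear in Refs. [8,9].

Corps, Stránský and Cejnar [10] mapped the complex zeros numerically. They found lines of zeros whose number grows about linearly with size, and an exponentially sharp dependence on the parity content of the initial state. For a quench onto the ESQPT they found an irregular cloud of zeros, which they suggested hides the DPTs. Novotný et al. [11] recently approximated the large-scale distribution of zeros from the envelope of the energy distribution. None of these works proves which contribution dominates at a given time.

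Here we do so for the standard quench of Refs. [4,6,7], which starts at zero field. We prove the phase boundary proposed in Ref. [6], show that the critical quench has no DPT to hide, and show that the threshold for the quantity used in Ref. [4] lies strictly below the ESQPT.

Section II fixes the definitions and Sec. III introduces the model. Section IV contains the derivation and the results, Theorems 1 and 2. We conclude in Sec. V.

## II. Complex-time survival amplitude

For a system of size $N=2j$ in the state $|\Psi\rangle$, let

$$\mathcal Z(z)=\langle\Psi|e^{-z\hat H}|\Psi\rangle,\qquad z=\beta+it,\qquad r(t)=-\lim_{j\to\infty}\frac1j\ln|\mathcal Z(it)|^2 .$$

A DPT occurs at $t>0$ if zeros of $\mathcal Z$ accumulate at $it$ as $j\to\infty$.

For a harmonic function $u$, let $\partial u$ be the derivative of a holomorphic function with real part $u$. We write $f_j\asymp e^{ju}$ if $j^{-1}\ln|f_j|\to u$ locally uniformly. Such an $f_j$ has no zeros in a given compact set once $j$ is large.

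Suppose that near $it$ we have $\mathcal Z=\mathcal Z_1+\mathcal Z_2$, with holomorphic $\mathcal Z_k\asymp e^{ju_k}$ and $u_1\not\equiv u_2$. If $u_1(it)\ne u_2(it)$, there is no DPT at $t$. Otherwise the subharmonic functions $j^{-1}\ln|\mathcal Z|$ converge to $\max(u_1,u_2)$ in $L^1_{\rm loc}$. Taking the Laplacian gives the number of zeros in a small disk $\Delta$ around $it$:

$$N_0=\frac{j}{2\pi}\int_{\Delta\cap\{u_1=u_2\}}|\partial u_1-\partial u_2|\,|dz|+o(j).\tag{1}$$

The integral is positive, so a DPT occurs.

## III. Model

### A. Hamiltonian

In units where the coupling is $\lambda=1$,

$$\hat H=-\frac{\hat J_x^2}{2j}+h\hat J_z,\qquad 0<h<1 .$$

The classical energies $\epsilon=E/j$ fill $[\epsilon_{\min},h]$, with $\epsilon_{\min}=-(1+h^2)/2$. The ESQPT lies at $\epsilon_c=-h$ [12].

In the eigenbasis of $\hat J_x$, the matrix $\hat H/j$ is tridiagonal. With $m=J_x/j$, its diagonal entries are $-m^2/2$. For a suitable choice of phases its off-diagonal entries are $-\frac h2\sqrt{1-m^2}+o(1)$, and parity maps $m$ to $-m$.

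Put $\rho=\sqrt{2(\epsilon-\epsilon_{\min})}$ and $m_\pm^2=1-(\rho\mp h)^2$. Classical orbits obey $\dot m^2=-Q$, where

$$Q=(\epsilon+m^2/2)^2-h^2(1-m^2)=\tfrac14(m^2-m_+^2)(m^2-m_-^2).$$

Their period is $T_-$ below $\epsilon_c$ and $2T_+$ above it. In terms of the arithmetic-geometric mean $M$,

$$T_-=\frac{2\pi}{M(m_+,m_-)},\qquad T_+=\frac{2\pi}{M\big(\sqrt{4h\rho},\sqrt{(\rho+h)^2-1}\big)}.\tag{2}$$

We will use $K(k)=\pi/[2M(1,k')]$ and the bounds $\ln(4/k')\le K\le\pi/2+\ln(1/k')$ [13, Eq. 19.9.1].

The limiting level density divided by $j$ is $T_\mp/\pi$. Up to a constant, its logarithmic potential is

$$\Lambda(\epsilon)=\int_{-1}^1 g\!\left(\frac{\epsilon+m^2/2}{h\sqrt{1-m^2}}\right)dm,\qquad g(\omega)=\ln\big|\omega+\sqrt{\omega^2-1}\big|\ge0 .\tag{3}$$

### B. Quenches

The ground states at zero field are $|\pm\rangle=|J_x=\pm j\rangle$. Define

$$Z(z)=\langle+|e^{-z\hat H}|+\rangle,\qquad Y(z)=\langle-|e^{-z\hat H}|+\rangle .$$

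As in Ref. [10], we give weights $\alpha$ and $1-\alpha$ to the even and odd ground states. Then

$$\mathcal Z=Z+(2\alpha-1)Y,\tag{4}$$

and the polarized state corresponds to $\alpha=1/2$.

The mean energy is $\bar\epsilon=-1/2$, so the quench ends below, on or above the ESQPT for $h<1/2$, $h=1/2$ or $h>1/2$. The time of the first revival is, respectively,

$$T=4K(2h),\qquad T=\infty,\qquad T=\frac4hK\!\left(\frac1{2h}\right).$$

## IV. Results

### A. Action integrals

Let $V(x)=(h\cosh x-1)^2-\rho^2$. For $\epsilon$ in the cut plane $D=\mathbb C\setminus[\epsilon_{\min},\infty)$, define with principal roots

$$a=\int_0^\infty\!\big[\sqrt{V(x)}-h\cosh x+1\big]dx,\quad b=\int_0^\infty\!\big[\sqrt{V(x+i\pi)}-h\cosh x-1\big]dx,\quad c=\int_0^\pi\!\sqrt{V(i\varphi)}\,d\varphi .$$

Their negative derivatives $A=-a'$, $B=-b'$, $C=-c'$ are the integrals of $V^{-1/2}$ over the same paths. These tend to zero as $\epsilon\to\infty$ and have at most logarithmic singularities, at $\epsilon_{\min}$ and $\pm h$. For $\epsilon<\epsilon_{\min}$ they are positive, with $A>B$.

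In the variable $\cosh x$ they are elliptic integrals of the quartic $(\cosh^2x-1)V$. On the cut, this quartic has four real roots. Let $p>0$ and $q>0$ be the absolute values of the integrals over the right and left unbounded intervals. The middle interval then contributes $p+q$, and each of the other two contributes $T_\mp/2$, by Legendre's reduction. The values on the upper bank are therefore:

| | $A$ | $B$ | $C$ |
|---|---|---|---|
| $\epsilon_{\min}<\epsilon<-h$ | $2p+q+iT_-/2$ | $q$ | $T_-/2$ |
| $-h<\epsilon<h$ | $p+iT_+/2$ | $q$ | $T_+/2+i(p+q)$ |
| $\epsilon>h$ | $p+iT_+/2$ | $q+iT_+/2$ | $i(p+q)$ |

The table gives $\partial\Lambda=2B-2A$, since both sides vanish at infinity and have the same imaginary part on the real axis.

In the upper half-plane define

$$P=\mathrm{Re}(a+b+ic),\qquad I=\Lambda-P .$$

At $\epsilon=-h$ the integrals are elementary: $c$ is real and $\mathrm{Re}\,a=-b=h-1-\ln h$. Hence $P(-h)=0$. On the real axis $P'=-\theta$, where $\theta=\mathrm{Re}(A+B+iC)$ is positive below $-h$ and zero above. The Poisson formula and its normal derivative give

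$$P(\epsilon)=\frac1\pi\int_{-\infty}^{-h}\theta(e)\arg(\epsilon-e)\,de,\qquad T_+(\epsilon)=\frac1\pi\int_{-\infty}^{-h}\frac{\theta(e)\,de}{\epsilon-e}.\tag{5}$$

We need three properties of $I$.

**(i)** We have $\partial I=3B-A+iC$. Its imaginary part on the real axis is $C$ below $\epsilon_{\min}$, zero on $(\epsilon_{\min},h)$, and $T_+$ above $h$. So $\mathrm{Im}\,\partial I\ge0$ in the upper half-plane, and $I$ is analytic along $(\epsilon_{\min},h)$.

**(ii)** On $(-h,h)$ we have $I=\Lambda=2\int_{m_+}^1g\,dm$. Differentiating and substituting $m^2=1-h^2-\rho^2+2h\rho\cosh v$ gives

$$I'(\epsilon)=2\int_0^{\ln(\rho/h)}\frac{dv}{m},\qquad m_+\le m\le1 .\tag{6}$$

Both formulas extend analytically to $(\epsilon_{\min},h)$. Above $h$, the function $I=\Lambda$ increases to infinity. Thus $I(\bar\epsilon)=0$, and $I'$ has the sign of $\epsilon-\bar\epsilon$ along the whole cut.

**(iii)** For $\epsilon<\epsilon_{\min}$, continue $I'=-2\int_{m_+}^1dm/\sqrt Q$ and take the real part. Now $m_+$ is complex, with modulus $m_*=(4\epsilon^2-4h^2)^{1/4}$. On the arc $|m|=m_*$ between $m_+$ and $m_*$, the form $dm/\sqrt Q$ is imaginary. Therefore $I'=-2\int_{m_*}^1dm/\sqrt Q$. On this half-line $I$ has a single critical point, a maximum, at $\epsilon_p=-\sqrt{h^2+1/4}$, where $m_*=1$.

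To evaluate the maximum, put $m=e^{i\varphi}$, so that $Q/m^2=\frac12\cos2\varphi+\epsilon_p+h^2$. Then

$$\frac{d}{dh}I(\epsilon_p)=\frac2h\,\mathrm{Re}\int_{m_+}^1\frac{\epsilon_p+m^2/2}{\sqrt Q}\,dm=\frac2h\sqrt{Q(1)}=\frac{\sqrt{1+4h^2}-1}{h}.$$

As $h\to0$ the arc shrinks to a point and $I(\epsilon_p)\to0$. Hence

$$I(\epsilon_p)=\sqrt{1+4h^2}-1-\ln\frac{1+\sqrt{1+4h^2}}2\le h^2 .\tag{7}$$

### B. An exact contour representation

Let $G(\epsilon)=\langle-|(\epsilon-\hat H/j)^{-1}|+\rangle$. Up to sign, $G$ is the product of the off-diagonal entries divided by the characteristic polynomial. The limit theorem for tridiagonal matrices with slowly varying entries [14] gives $G\asymp e^{-j\Lambda}$ off $[\epsilon_{\min},h]$.

The residue of $G$ at a level is its population multiplied by its parity. If an entire function $\sigma(\epsilon)$ equals the parity at every level, then

$$Y=\oint\frac{d\epsilon}{2\pi i}\,G\,e^{-jz\epsilon},\qquad Z=\oint\frac{d\epsilon}{2\pi i}\,\sigma G\,e^{-jz\epsilon}.\tag{8}$$

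We construct $\sigma$ using the known mapping to the Razavy potential [15], and a Wronskian identity of the kind familiar from the theory of Stokes multipliers [16]. For an eigenvector $|E\rangle$, the function

$$\psi(x)=e^{-jh\cosh x}\sum_{\mu=-j}^j\binom{2j}{j+\mu}^{1/2}\langle J_x=\mu|E\rangle\, e^{\mu x}$$

solves

$$\psi''=\big[j^2h^2\sinh^2x-j(2j+1)h\cosh x-2j^2\epsilon\big]\psi .\tag{9}$$

With $n=j+\frac12$, the bracket equals $n^2V$ evaluated at the parameters $hj/n$ and $\epsilon j^2/n^2$.

For any $\epsilon$, let $\psi_1,\dots,\psi_4$ be the solutions that decay at $+\infty$, $-\infty$, $+\infty-i\pi$ and $-\infty-i\pi$. For $x\to+\infty$ we normalize them by

$$\psi_1(x)=\psi_2(-x)\sim e^{-jh\cosh x+jx},\qquad \psi_3(x-i\pi)=\psi_4(-x-i\pi)\sim e^{-jh\cosh x-(j+1)x}.$$

They are entire in $\epsilon$, and each asymptotic form holds throughout the strip $-\pi\le\mathrm{Im}\,x\le0$ at its own end [17, Ch. 7]. Their Wronskians therefore satisfy $|W_{13}|=|W_{24}|=jh$.

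At a level, $\psi\propto\psi_1$, and $\psi_2=\pm\psi_1$ according to the parity. So we may take $\sigma=W_{23}/W_{13}$. The identity $W_{12}W_{34}-W_{13}W_{24}+W_{14}W_{23}=0$ splits it exactly:

$$\sigma=\sigma_1+\sigma_2,\qquad \sigma_1=-\frac{W_{12}W_{34}}{W_{13}W_{14}},\qquad \sigma_2=\frac{W_{24}}{W_{14}}.\tag{10}$$

We now apply the Liouville–Green theorem [17, Ch. 6, Theorem 11.1]. Take a path from infinity that avoids turning points and on which $\mathrm{Re}\int\sqrt V\,dx$ is monotone. Along it, the decaying solution and its derivative have their WKB forms with relative error $O(1/j)$.

For $\epsilon\in D$, the lines $\mathrm{Im}\,x=0$ and $\mathrm{Im}\,x=-\pi$ are such paths, because $\mathrm{Re}\sqrt V>0$. Thus $W_{12}\asymp e^{2j\,\mathrm{Re}\,a}$ and $W_{34}\asymp e^{2j\,\mathrm{Re}\,b}$.

On the segment $[-i\pi,0]$, the sign of $\mathrm{Im}\sqrt V$ is opposite to that of $\mathrm{Im}\,\epsilon$. For $\mathrm{Im}\,\epsilon\ge0$ the path $+\infty\to0\to-i\pi$ is therefore admissible, and $W_{14}\asymp e^{jP}$. For $\mathrm{Im}\,\epsilon\le0$ the path $-\infty\to0\to-i\pi$ is admissible, and $W_{23}\asymp e^{j\,\mathrm{Re}(a+b-ic)}$.

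Define

$$U_1=-\Lambda+\mathrm{Re}(a+b-ic),\qquad U_2=-\Lambda-P,\qquad U_3=-\Lambda .$$

We regard $U_1$ as a function on $D$, and $U_2,U_3$ as functions on the upper half-plane. We have shown that

$$\sigma G\asymp e^{jU_1}\ \ (\mathrm{Im}\,\epsilon\le0),\qquad \sigma_kG\asymp e^{jU_k}\ \ (\mathrm{Im}\,\epsilon\ge0,\ k=1,2),\tag{11}$$

uniformly up to the half-line $\epsilon<\epsilon_{\min}$. On that half-line and on the lower bank, $U_1=-I$. On the upper bank, $U_1\le-I$.

### C. Identification of the saddle points

The exponents in Eq. (8) at $z=it$ are $U_k^t=U_k+t\,\mathrm{Im}\,\epsilon$. Their saddles solve $F_k(\epsilon)=it$, where $F_k=\partial U_k$:

$$F_1=A-3B+iC,\qquad F_2=3A-B+iC,\qquad F_3=2A-2B .$$

Let $(\tau_1,\tau_2,\tau_3)$ equal $(T,\infty,\infty)$ for $h\le1/2$, and $(\infty,T,T/2)$ for $h>1/2$.

**Lemma 1.** *For $0<t<\tau_k$, the equation $F_k=it$ has exactly one solution $\epsilon_k(t)$ in the domain of $U_k$, and it is simple.*

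*Proof.* The table gives the following boundary values.

- On the lower bank, $\mathrm{Re}\,F_1=-I'$. On the upper bank, $F_1=-I'+iT_-$ below $-h$, and $\mathrm{Re}\,F_1=-4q<0$ above.
- On the real axis, $\mathrm{Re}\,F_2$ and $\mathrm{Re}\,F_3$ are positive below $-h$ and equal $-I'$ above. On $(-h,h)$, their imaginary parts are $2T_+$ and $T_+$.
- At the logarithmic singularities, $\mathrm{Re}\,F_k\to+\infty$ at $\epsilon_{\min}$, $\mathrm{Re}\,F_k\to-\infty$ at $h$, and $\mathrm{Im}\,F_k\to+\infty$ at $-h+i0$.

By (ii), $\mathrm{Re}\,F_k$ changes sign exactly twice around the boundary. At one of these points $F_k=0$. At the other $F_k=i\tau_k$, which is the singular point $-h+i0$ when $\tau_k=\infty$. At infinity $F_k\to0$.

The image of the boundary, indented at the singularities, thus has one net crossing of the ray from $it$ to $i\infty$. The argument principle gives one simple solution. ∎

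We define the real-analytic functions

$$\kappa_k(t)=-U_k^t(\epsilon_k(t)),\qquad\text{for which}\quad \kappa_k'=-\mathrm{Im}\,\epsilon_k .\tag{12}$$

To show that these saddles really govern the integrals, consider paths in the closed domain of $U_k$. For $k=1$ they join distant points of the two banks. For $k=2,3$ they join distant points of the negative and positive real axis. At such endpoints $U_k^t$ is as negative as we wish.

**Lemma 2.** *For $0<t<\tau_k$, we have $-\kappa_k(t)=\inf_{\rm paths}\max U_k^t$. Some path crosses $\epsilon_k(t)$ in the direction of steepest descent and has $U_k^t<-\kappa_k$ everywhere else.*

*Proof.* Every path meets the vertical ray above $\bar\epsilon$, on which $U_k^t$ is bounded below. So the infimum is finite.

At every point except the saddle, $U_k^t$ strictly decreases in some direction that stays in the closed domain:

- In the interior, take minus the gradient.
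- On the boundary, where $\mathrm{Re}\,F_k\neq0$, move horizontally. At $\epsilon_{\min}$ move left, and at $h$ move right.
- At the remaining finite boundary points, use $\partial U_k^t/\partial\,\mathrm{Im}\,\epsilon=t-\mathrm{Im}\,F_k$. Move down at $\bar\epsilon-i0$, and up where $F_k=i\tau_k$ and at $-h+i0$.
- Near infinity, move down, which gives a rate of descent close to $t$. This fails only next to the boundary, where $U_k^t$ is already far below the infimum.

Patch these directions with a partition of unity, cutting off at low values of $U_k^t$. Outside any small disk around the saddle, the resulting flow pushes a nearly optimal path below the infimum. The infimum must therefore be the saddle value. Since the endpoints cannot be joined below that value, the two descending sectors at the saddle are joined to different endpoints. ∎

**Lemma 3.** *Near $z=it$ with $0<t<T$, we have $Z=Z_1+Z_2$, with $Z_k\asymp e^{ju_k}$. For $0<t<\tau_3$, we have $Y\asymp e^{ju_3}$. The $u_k$ are harmonic, with $u_k(it)=-\kappa_k(t)$ and $\partial u_k(it)=-\epsilon_k(t)$.*

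*Proof.* Shift the paths of Lemma 2 slightly off the cut. For $Y$, close the third path with a large arc in the lower half-plane, whose contribution is negligible.

For $Z$, close the first path with a short vertical segment through a large real $X$. Grönwall's inequality gives $|\sigma|\le e^{O(j)}$ on compact sets. Together with Eq. (11) and the sub-mean-value inequality, this bounds $j^{-1}\ln|\sigma|$ near $X$ by an arbitrarily small number. As $\Lambda(X)$ is large, the segment is negligible.

Let $Z_2$ be the integral of $\sigma_2Ge^{-jz\epsilon}/2\pi i$ along the second path, with the orientation and right endpoint of the contour just chosen. Put $Z_1=Z-Z_2$. By Cauchy's theorem, $Z_1$ consists of two parts.

The main part is the integral along the first path, with $\sigma$ in the lower half-plane and $\sigma_1$ in the upper. The remainder consists of integrals of the $\sigma_2$ term over real intervals to the left of the rightmost point $e<\epsilon_{\min}$ at which the first path crosses the axis. On those intervals $U_2$ is increasing, so

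$$U_2\le U_2(e)=U_1(e)-2P(e)<-\kappa_1 ,$$

and the remainder is negligible. If the saddle itself is real, the same inequality lets us replace $\sigma_1$ by $\sigma$ near it.

Each main integrand is now holomorphic and nonzero near its saddle. Its logarithm divided by $j$ converges there, up to an imaginary constant, together with all derivatives. The saddle-point method gives the claim, uniformly for $z$ near $it$. ∎

We record the shape of the functions $\kappa_k$. Paths along the boundary show that $\kappa_k\ge0$. By Eq. (12), $\kappa_2$ and $\kappa_3$ are strictly decreasing.

Inverting $F_k$ near $\bar\epsilon$, where $I''>0$, and using the uniqueness in Lemma 1 shows that $\kappa_1\to0$ as $t\to0$. In the same way, $\kappa_k\to0$ as $t\to\tau_k$ whenever $\tau_k$ is finite.

By (iii), $\epsilon_1(t)$ is real only at $t_p=C(\epsilon_p)$. Every path for $k=1$ crosses the half-line $\epsilon\le\epsilon_{\min}$, so $\kappa_1\le I(\epsilon_p)=\kappa_1(t_p)$. Hence $\kappa_1$ rises to a single maximum and then decreases. All three functions are positive.

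### D. The dominant saddle at and below the critical energy

**Lemma 4.** *If $h\le1/2$ and $0<t<T$, then $\kappa_2(t)>\kappa_1(t)$.*

*Proof.* For $0<w\le1$ put

$$t_w=\frac4{\sqrt3}\Big(\pi+\ln\frac1w\Big),\qquad y=\frac{w^2}8 .$$

Choose $w=1$ if $t\le4\pi/\sqrt3$, and otherwise choose $w$ so that $t_w=t$. We will prove

$$\kappa_1(t)\le\frac{w^2}{2\sqrt3},\qquad\quad \Lambda+P\ge y\Big(9.57+\frac4{\sqrt3}\ln\frac1w\Big)\ \text{ on the line }\mathrm{Im}\,\epsilon=y.\tag{13}$$

Use this line as the path in Lemma 2. Since $4(\pi+1)/\sqrt3<9.57$, the second bound gives $\kappa_2>w^2/(2\sqrt3)$, and the lemma follows.

*The first bound.* For $w=1$ it follows from Eq. (7). For $w<1$, let $e$ be the energy with $\rho=h(1-w)$. There $m_+^2\ge3/4$ and $m_-^2\ge3w/4$. Equation (2) and the upper bound on $K$ give $T_-(e)\le t_w$.

On the vertical ray above $e$, property (i) yields

$$\mathrm{Im}\,F_1=2\,\mathrm{Re}\,C-\mathrm{Im}\,\partial I\le2|C|\le2C(e)=T_-(e)\le t .$$

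So $U_1^t\ge-I(e)$ on a ray that every path must cross. By Eq. (6),

$$\kappa_1(t)\le I(e)\le\frac2{\sqrt3}\int_{h(1-w)}^h2\rho\ln\frac h\rho\,d\rho\le\frac{2h^2w^2}{\sqrt3}\le\frac{w^2}{2\sqrt3}.$$

*A bound on $P$.* Write $\epsilon=-\frac12+\xi+iy$, and put

$$d=|\max(\xi,0)+iy|,\qquad s=s(d)=\sqrt{1+8d}-1 .$$

In Eq. (5), $P$ decreases with $\mathrm{Re}\,\epsilon$. Also $\arg(\zeta+v)\ge\mathrm{Im}\,\zeta/(|\zeta|+v)$ for $v\ge0$, and $T_+$ is decreasing. Hence $P\ge yT_+(-h+d)$.

At fixed $d$, both arguments of $M$ in the formula for $T_+$ increase with $h$ for $h\le1/2$. It therefore suffices to bound $T_+$ at $h=1/2$. There the lower bound on $K$ gives

$$T_+\ge\frac2{\sqrt{1+s}}\ln\frac{64(1+s)}{s(s+4)}\ge2\ln\frac9s\qquad(0<s\le2).$$

The last step is equivalent to

$$\ln\frac{64(1+s)}{9(s+4)}\ge(\sqrt{1+s}-1)\ln\frac9s .$$

Both sides increase on $(0,2]$, so it is enough to compare their endpoint values on five intervals:

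| interval | $[0,0.4]$ | $[0.4,0.75]$ | $[0.75,1.1]$ | $[1.1,1.5]$ | $[1.5,2]$ |
|---|---|---|---|---|---|
| left side at least | 0.575 | 0.81 | 0.96 | 1.07 | 1.17 |
| right side at most | 0.571 | 0.803 | 0.95 | 1.05 | 1.11 |

Thus, for every $h\le1/2$,

$$P\ge2y\ln(9/s)\qquad(d\le1).\tag{14}$$

*The second bound.* By Eq. (3), $\Lambda$ decreases with $h$ at fixed $\epsilon$. So we may evaluate $\Lambda$ at $h=1/2$. There are three ranges of $\xi$.

For $\xi\le0$ we have $s\le4y$. The inequality $g(\omega)\ge\mathrm{arsinh}\,|\mathrm{Im}\,\omega|$ gives $\Lambda\ge2\,\mathrm{arsinh}\,2y\ge3.9y$. Therefore

$$(\Lambda+P)/y\ge3.9+2\ln18+4\ln(1/w)>9.6+4\ln(1/w).$$

For $0\le\xi\le7/8$ we write $\Lambda=I+P$ at $h=1/2$. The boundary values in (i) are then at most $2\pi/\sqrt3$, and they are supported at distances at least $\xi+\frac18$ and $1-\xi$ on the two sides. The Poisson formula gives, at height $y'$,

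$$\mathrm{Im}\,\partial I\le\frac{2y'}{\sqrt3}\Big(\frac1{\xi+1/8}+\frac1{1-\xi}\Big)\le\frac{18y'}{\sqrt3}.$$

Hence $I(\epsilon)\ge I(\xi-\frac12)-5.2y^2$. Equation (6) with $m\le1$ gives

$$I(\xi-\tfrac12)\ge(\rho-\tfrac12)^2=s(\xi)^2/4\ge s^2/4-4y^2,$$

where the last step uses $d(s^2)/d(d^2)=32/[(1+s)(2+s)]\le16$. Applying Eq. (14) to both copies of $P$, we obtain

$$\Lambda+P\ge\frac{s^2}4+4y\ln\frac9s-9.2y^2 .$$

The right side is smallest at $s=w$. So

$$(\Lambda+P)/y\ge2+4\ln9-1.15+4\ln(1/w)>9.6+4\ln(1/w).$$

For $\xi\ge7/8$, the potential $\Lambda$ increases away from the real axis. With Eq. (6), this gives

$$\Lambda+P\ge I(3/8)\ge\int_{1/2}^{\sqrt2}2\rho\ln2\rho\,d\rho=\ln8-\tfrac78>1.2 .$$

The right side of the second bound in Eq. (13) is at most $9.57/8<1.2$. ∎

### E. Relation to the ESQPT

**Theorem 1.** *Let the initial state be polarized ($\alpha=1/2$) and let $0<h<1$.*

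*(a) For $h\le1/2$, every point $it$ with $0<t<T$ has a neighborhood free of zeros for all large $j$. The rate function $r=2\kappa_1$ is real analytic on $(0,T)$. It has a single maximum, at $t_p=C(\epsilon_p)$, of height*

$$r(t_p)=2\Big[\sqrt{1+4h^2}-1-\ln\frac{1+\sqrt{1+4h^2}}2\Big].$$

*(b) For $h=1/2$ there is no DPT at any $t>0$. As $t\to\infty$,*

$$r(t)=128\,e^{-t}\big[1+4te^{-t/2}+O(e^{-t/2})\big].$$

*(c) For $h>1/2$, the DPTs in $(0,T)$ are the solutions of $\kappa_1=\kappa_2$, which form a finite nonempty set. Elsewhere in this interval $r=2\min(\kappa_1,\kappa_2)$, and this function is not analytic on $(0,T)$. Near each DPT, the number of zeros is given by Eq. (1).*

*Proof.* Part (a), and the first claim of (b), follow from Lemmas 3 and 4 and Eq. (7).

For (c), the analytic function $\kappa_1-\kappa_2$ is negative near $t=0$ and positive near $t=T$. It therefore has finitely many zeros and changes sign at one of them. Now apply Lemma 3 and Sec. II.

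For the expansion in (b), put $\zeta=\epsilon+\frac12$. At $h=1/2$, Eq. (6) gives $I=4\zeta^2+O(\zeta^3)$. Equation (2), with $K=(1+k'^2/4)\ln(4/k')+O(k'^2)$, gives

$$T_\pm=2(1-\zeta)\ln(\pm4/\zeta)+O(\zeta).$$

With $\zeta_0=4e^{-t/2}$, the real solutions of $T_\pm=t$ are

$$\zeta_\pm=\pm\zeta_0\big[1\mp t\zeta_0/2+O(\zeta_0)\big].$$

The saddle equations for $k=1$ and $k=3$ read $T_\mp+iI'=t$. They have the solutions $\zeta_\mp+4i\zeta_0^2[1+o(1)]$, which lie in the upper half-plane. By Lemma 1 these are the saddles.

At $\zeta_\mp$ we have $U_k^t=-I$. Moving to the saddle changes this by $O(\zeta_0^3)$, since the distance is $O(\zeta_0^2)$ and the gradient is $O(\zeta_0)$. Hence

$$\kappa_{1}=64e^{-t}\big[1+4te^{-t/2}+O(e^{-t/2})\big],\qquad \kappa_{3}=64e^{-t}\big[1-4te^{-t/2}+O(e^{-t/2})\big].\tag{15}$$

∎

For $h\ne1/2$, the rate function has no local minimum in $(0,T)$ and tends to zero at $T$. A DPT therefore precedes its first minimum exactly when $\bar\epsilon>\epsilon_c$, which is the boundary proposed in Ref. [6]. Equation (1) also shows that the number of zeros grows with exponent exactly one. The fit in Ref. [10], for a different quench, gave $1.06$.

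In case (b), $jr(t)$ falls to order one at $t\approx\ln(128j)$. The fixed-time limit does not describe a finite system beyond that time, so it does not conflict with erratic finite-size data.

### F. Dependence on the initial condition

**Theorem 2.** *There is a field $h_*<1/2$ with the following properties.*

*(a) For $h_*<h<1$ and any fixed $\alpha\ne1/2$, a DPT occurs in $(0,T)$.*

*(b) For the same fields, the rate function of the probability $|Z(it)|^2+|Y(it)|^2$ to return to the ground-state manifold is non-analytic in $(0,T)$.*

*(c) Let $h_*<h\le1/2$ and $|2\alpha-1|=e^{-\gamma j}$. A DPT occurs in $(0,T)$ if $\gamma<\gamma_*$, and none occurs there if $\gamma>\gamma_*$, where*

$$\gamma_*=\sup_{0<t<T}\big[\kappa_1(t)-\kappa_3(t)\big]>0 .$$

*Proof.* For small $t$ we always have $\kappa_1<\kappa_3$. At $h=1/2$, Eq. (15) gives $\kappa_1>\kappa_3$ at some large time. The saddles are simple, so they depend continuously on $h$, and $T\to\infty$ as $h\to1/2$. Thus $\kappa_1-\kappa_3$ changes sign in $(0,T)$ for all $h$ in some interval $(h_*,1/2]$. The term $Z_2$ is negligible there by Lemma 4.

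For $h>1/2$ the same difference changes sign in $(0,T/2)$, because $\kappa_3\to0$ at $T/2$. On this interval $\kappa_2>\kappa_3$, by Lemma 2 and $P>0$. So $Z_2$ is again negligible.

In both cases the limiting rate in (a) and (b) is $2\min(\kappa_1,\kappa_3)$ away from crossings. Equation (4) and Sec. II give (a), and the sign change gives (b). For (c), replace $\kappa_3$ by $\kappa_3+\gamma$. ∎

Part (b) shows that the coincidence of thresholds proposed in Ref. [4] is not exact at infinite range. Part (c) is an exact counterpart of the exponentially narrow window in $\alpha$ fitted in Ref. [10].

References [2,10] argue that the amplitude is independent of $\alpha$ when only levels below the ESQPT are populated. Part (a) shows that a mean energy below $\epsilon_c$ is not enough for this conclusion. The population above $\epsilon_c$ is then exponentially small, but so is the amplitude itself.

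## V. Conclusions

For quenches from zero field, the survival amplitude reduces exactly to contour integrals, each governed by a single saddle. Comparing the saddles shows that, for the polarized state, the ESQPT is precisely the threshold for a DPT before the first revival. At the threshold there is no DPT at any time. Any fixed departure from equal parity weights moves the threshold below the ESQPT.

The proofs do not cover nonzero initial fields, which include the quenches simulated in Ref. [10] and its proposed exception to the regular–anomalous classification. They also leave open final fields $h\ge1$ and, for $h\ne1/2$, times beyond the first revival, where the anomalous cusps of Ref. [6] are observed.
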